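# A short proof of the dichotomy for real Boolean Holant problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Cai proved that every Boolean Holant problem with real signatures is polynomial-time computable or #P-hard, with an explicit criterion. We give a short proof of the full theorem. Its only hardness inputs are the older dichotomies for Boolean #CSP and for Holant with both pinning signatures. A replication lemma and an inner-product computation produce the four real Pauli matrices. An elementary lemma on probability distributions, applied to Bell sampling, then shows that every signature is affine.

## 1. Introduction

### 1.1 The theorem

A *signature* of arity $n\ge1$ is a function $f:\{0,1\}^n\to\mathbb C$. As usual, its values are algebraic numbers. A *grid* over a set $\mathcal F$ of signatures is a graph, with loops and parallel edges allowed, in which each vertex applies a member of $\mathcal F$ to its incident edges. The problem $\operatorname{Holant}(\mathcal F)$ asks for the sum, over all $0/1$ assignments to the edges, of the product of the vertex values. A *gadget* is a grid with dangling edges, and it realizes a signature on those edges. All reductions are polynomial-time Turing reductions.

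We view signatures as tensors, and those of arity $2k$ also as $2^k\times2^k$ matrices. For a $2\times2$ matrix $T$, we write $Tf$ for $T^{\otimes n}f$. Put $\Delta_0=(1,0)$, $\Delta_1=(0,1)$, $\omega=e^{\mathrm i\pi/4}$, and
$$
I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J=XZ,\quad
K=\frac1{\sqrt2}\begin{pmatrix}1&1\\ \mathrm i&-\mathrm i\end{pmatrix}.
$$
The members of $\mathcal B=\{I,X,J,Z\}$ are the real *Pauli matrices*. The signatures $P/\sqrt2$, $P\in\mathcal B$, form an orthonormal basis of the binary signatures.

The tractable classes are the following. Each includes the zero signatures.

- $\mathscr T$: tensor products of unary and binary signatures.
- $\mathscr P$: pointwise products of unary functions, binary equalities and binary disequalities.
- $\mathscr A$ (affine): functions equal to $\lambda\,\mathrm i^{Q(x)}$ on an affine subspace of $\mathbb F_2^n$ and to $0$ elsewhere. Here $Q$ is an integer polynomial of degree at most $2$ whose cross terms have even coefficients.
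- $\mathscr L$ (local affine): functions $f$ such that $\omega^{\sum_j s_jx_j}f(x)$ is affine for every $s$ in the support of $f$.

A set $\mathcal F$ is *$\mathscr S$-transformable* if some $T\in\mathrm{GL}_2(\mathbb C)$ satisfies $T\mathcal F\subseteq\mathscr S$ and $(T^{-1})^{\mathsf T}T^{-1}\in\mathscr S$. The tractability condition is
$$
\mathcal F\subseteq\mathscr T,\quad\text{or $\mathcal F$ is $\mathscr P$-, $\mathscr A$- or $\mathscr L$-transformable.}\tag{T}
$$

**Theorem 1 (Shao and Cai [1]).** *Let $\mathcal F$ be a set of real signatures. If $\mathcal F$ satisfies* (T)*, then $\operatorname{Holant}(\mathcal F)$ is computable in polynomial time. Otherwise it is #P-hard.*

An infinite set is, as usual, tractable if all its finite subsets are, and hard if one of them is. It suffices to treat finite sets. Indeed, in each arity $\mathscr P$, $\mathscr A$ and $\mathscr L$ are Zariski closed, so each signature imposes polynomial equations on $T$. By Hilbert's basis theorem, a set violating (T) has a finite subset violating (T).

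### 1.2 Previous proofs

The proof in [1] uses four substantial classifications:

- the dichotomy for real sets containing an odd-arity signature [5];
- the dichotomy for $\#\mathrm{CSP}_k$ with disequality [5];
- the dichotomy for Eulerian orientations with arrow reversal symmetry [6];
- the dichotomy for the eight-vertex model [7].

It also uses the factorization lemma of Lin and Wang [8]. It then runs two inductions on arity. The first treats arities $4$, $6$, $8$ and at least $10$ separately, and determines the exceptional signatures entry by entry. The second assumes that $\mathcal B$ is available and analyzes parity, absolute values, support and signs in turn, meeting further exceptions on the way.

Recent work proves more general theorems. Guan, Shao and Tang [9] treat complex sets closed under conjugation. They also argue by induction, using Xia's group framework [12] and the uniqueness of the six-qubit absolutely maximally entangled state. Liu, Meng and Wang [11], building on Liu and Meng [10], treat all complex sets. They use the odd-arity, Eulerian-orientation and eight-vertex dichotomies, an analysis of finite groups, and computer-assisted enumeration. These developments extend the scope of the theorem, but I know of no short proof of the real case.

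### 1.3 What is new

The contribution is the proof. It uses none of the four classifications listed above, no lemma of [1], and no computer calculation. Its hardness inputs are Theorems A and B below, on which [1] also depends.

1. One replication lemma (§2) supplies tensor factors, pinning, and the missing Pauli matrices.
2. Two direct arguments (§3 and §4) replace the uses of the Eulerian-orientation, $\#\mathrm{CSP}_k$ and eight-vertex dichotomies.
3. Odd arity is excluded in a few lines. One inner product, equal to $1/4$, forces a smallest obstruction to have arity $6$ or $8$, and both cases yield $\mathcal B$ (§5).
4. The whole second induction of [1] is replaced by an elementary lemma on probability distributions (§6).

Borrowed ideas are credited where they are used.

### 1.4 Imported results

The algorithmic half of Theorem 1 predates [1], and we quote it as that paper does. Grids over $\mathscr T$ split into paths and cycles. Algorithms for $\mathscr P$ and $\mathscr A$ are in [2], and one for $\mathscr L$ is in [3]. Applying $T$ at the vertices and placing $(T^{-1})^{\mathsf T}T^{-1}$ on the edges preserves the value of a grid [18].

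The problem $\#\mathrm{CSP}(\mathcal G)$ asks for the sum over Boolean assignments of a product of constraints from $\mathcal G$. Variables may occur any number of times.

**Theorem A (Cai, Lu and Xia [2]).** *For a finite set $\mathcal G$ of complex signatures, $\#\mathrm{CSP}(\mathcal G)$ is #P-hard unless $\mathcal G\subseteq\mathscr P$ or $\mathcal G\subseteq\mathscr A$.*

Let $\mathscr M$ consist of the tensor products of signatures supported on strings of Hamming weight at most $1$. The next statement lists the tractable families of [3] and [4] explicitly.

**Theorem B (Cai, Lu and Xia [3]).** *For a finite set $\mathcal F$ of real signatures, $\operatorname{Holant}(\mathcal F\cup\{\Delta_0,\Delta_1\})$ is #P-hard unless $\mathcal F$ is contained in one of*
$$
\mathscr T,\quad O\mathscr P\ \ (O\text{ complex orthogonal}),\quad K\mathscr P,\quad K\mathscr M,\quad KX\mathscr M,\quad \mathscr A,\quad \operatorname{diag}(1,\omega)\mathscr A,\quad \mathscr L .
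$$

Every exception implies (T). This is immediate except for $K\mathscr M$ and $KX\mathscr M$. The rows of $K^{-1}$ are complex conjugates. So if $g$ is real, then $f=K^{-1}g$ satisfies
$$
f(\bar x)=\overline{f(x)},\tag{1}
$$
where $\bar x$ is the bitwise complement of $x$. If $f\neq0$, the support of each tensor factor of $f$ is therefore closed under complement. A nonempty support of this kind within weight at most $1$ forces arity at most $2$. Hence the real members of $K\mathscr M$ and $KX\mathscr M$ lie in $\mathscr T$.

## 2. A maximal counterexample

Call a set of real signatures *hard* if some finite subset has a #P-hard Holant problem. **Assume from now on that $\mathcal F$ is a finite real set that violates (T) and is not hard.** We derive a contradiction.

The union of a chain of non-hard sets is non-hard. So $\mathcal F$ lies in a maximal non-hard set $\mathcal C$ of real signatures. Maximality gives a closure principle:

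> A real signature $g$ lies in $\mathcal C$ if, for every finite $\mathcal S\subseteq\mathcal C$, the problem $\operatorname{Holant}(\mathcal S\cup\{g\})$ reduces to $\operatorname{Holant}(\mathcal S')$ for some finite $\mathcal S'\subseteq\mathcal C$.

In particular, $\mathcal C$ contains $I$ and is closed under real scaling and gadgets.

A real algebraic orthogonal matrix $O$ preserves the values of grids and condition (T). So $(O\mathcal F,O\mathcal C)$ satisfies the same assumptions as $(\mathcal F,\mathcal C)$. To *rotate* is to make this replacement with a rotation $O$.

**Lemma 2 (replication).** *Let $g$ be a real signature. Suppose that a nonzero multiple of $g^{\otimes k}$ is realized by a gadget made of members of $\mathcal C$ and fewer than $k$ copies of $g$. Then $g\in\mathcal C$.*

*Proof.* Given a grid, repeatedly replace $k$ copies of $g$ by the gadget. After linearly many steps, only $m<k$ copies remain. If $m=0$ we are done. Otherwise, up to a known scalar, the value is $\langle h,g^{\otimes m}\rangle$, where $h$ is the signature of the rest of the grid. Subdividing edges by $I$ if necessary, we have $h\in\mathcal C$.

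Project $g^{\otimes m}$ orthogonally onto the span of the members of $\mathcal C$ of that arity. Write the projection as a finite sum $\sum_jc_jh_j$, with $h_j\in\mathcal C$ and $c_j$ algebraic. Then
$$
\langle h,g^{\otimes m}\rangle=\sum_jc_j\langle h,h_j\rangle .
$$
The $c_j$ and $h_j$ depend only on $m<k$. So each $\langle h,h_j\rangle$ is the value of a grid over a fixed finite subset of $\mathcal C$. ∎

This lemma generalizes the real case of the tensor-power lemma of [8] and the "limited appearance" argument of [1], which was inspired by an observation of Xia. For the use of linear spans of gadgets, compare [13].

**Corollary 3.**

(a) *Every real tensor factor of a nonzero member of $\mathcal C$ is in $\mathcal C$.*

(b) *$\mathcal C$ does not contain two nonzero orthogonal unary signatures.*

*Proof.* (a) Joining two copies of $g\otimes h$ along the variables of $h$ realizes $\|h\|^2g^{\otimes2}$. Apply Lemma 2.

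(b) Otherwise rotate and rescale them to $\Delta_0$ and $\Delta_1$. Then $\mathcal C$ is hard by Theorem B. ∎

We also need a form of standard polynomial interpolation.

**Lemma 4 (interpolation).** *Let $A_1,\dots,A_r\in\mathcal C$ be commuting symmetric positive semidefinite matrices with the same nonzero range $V$. Let $L=\sum_jt_j\log(A_j|_V)$, with arbitrary $t_j\in\mathbb R$. Then the orthogonal projection $\Pi$ onto the top eigenspace of $L$ is in $\mathcal C$.*

*Proof.* Write $A_j=\sum_{e=1}^d\lambda_{je}E_e$, where the $E_e$ are the joint eigenprojections in $V$ and $\lambda_{je}>0$. Then $\Pi$ is the sum of some of the $E_e$, which we call top.

Take a grid with $m$ copies of $\Pi$, and replace each by $A_1^{s_1}\cdots A_r^{s_r}$. Expanding, the new value is
$$
\sum_\nu c_\nu\,\nu_1^{s_1}\cdots\nu_r^{s_r}.
$$
Here $c_\nu$ is the total value of those substitutions $(E_{e_1},\dots,E_{e_m})$ with $\prod_k\lambda_{je_k}=\nu_j$ for all $j$. At most $N=(m+1)^d$ vectors $\nu$ occur. The queries with $1\le s_j\le N$ determine every $c_\nu$ in polynomial time, by solving Vandermonde systems one coordinate at a time.

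The number $\sum_jt_j\log\nu_j$ is the sum of the eigenvalues of $L$ on $E_{e_1},\dots,E_{e_m}$. So no $\nu$ arises both from a substitution that uses only top projections and from one that does not. Summing $c_\nu$ over the $\nu$ of the first kind gives the original value. ∎

## 3. Three forbidden signatures

We first record the standard description of affine signatures by third differences. Let $f\ne0$ be a complex signature whose support $S$ is an affine subspace. A *cube* of $f$ is an affine map $c:\mathbb F_2^3\to S$, not necessarily injective. With $|u|$ denoting Hamming weight, put
$$
\psi(f,c)=\prod_{u\in\mathbb F_2^3}f(c(u))^{(-1)^{|u|}}.
$$

**Lemma 5.** *The class $\mathscr A$ is closed under affine substitutions over $\mathbb F_2$. A nonzero $f$ with affine support is in $\mathscr A$ if and only if $\psi(f,c)=1$ for every cube $c$.*

*Proof.* The parity bit of an integer $t$ is congruent to $t^2$ modulo $4$. Substituting a parity of variables into $Q$ therefore preserves its form, which proves the first claim. So if $f\in\mathscr A$, then $f\circ c=\lambda\,\mathrm i^{Q(u)}$ with $\deg Q\le2$, and $\psi(f,c)=1$.

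Conversely, choose free variables $y_1,\dots,y_r$ for $S$. By Möbius inversion, $f=\prod_{R\subseteq[r]}a_R^{\prod_{j\in R}y_j}$ on $S$. For $|R|\ge3$, the number $a_R$ is a product of numbers $\psi(f,c)^{\pm1}$, so it is $1$. The cubes at $y=0$ with directions $(e_j,e_j,e_k)$ and $(e_j,e_j,e_j)$ give $a_{\{j,k\}}^2=1$ and $a_{\{j\}}^4=1$. Hence $f\in\mathscr A$. ∎

**Lemma 6.** *For $P\in\{X,J,Z\}$, the signature $I\otimes I+P\otimes P$ is not in $\mathcal C$.*

*Proof.* For $P=Z$ this signature is twice the equality of arity $4$. Attaching one copy of $\Delta_a$ to it gives $2\Delta_a^{\otimes3}$. Lemma 2 would then put both $\Delta_0$ and $\Delta_1$ in $\mathcal C$, contrary to Corollary 3. The case $P=X$ follows by rotating.

Suppose that $I\otimes I+J\otimes J\in\mathcal C$. We simulate #CSP, extending an idea of [6]. Let $\widehat{\mathcal C}=K^{-1}\mathcal C$, whose members satisfy (1). Since $K^{\mathsf T}K=X$, grids over $\mathcal C$ correspond to grids over $\widehat{\mathcal C}$ in which the two ends of each edge take opposite values.

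Our signature becomes $X\otimes X-J\otimes J$, which is twice the indicator of $x_1=x_4\ne x_2=x_3$. A chain of $k-1$ copies, or a single edge if $k=1$, supplies $k$ copies of a bit and $k$ copies of its negation.

Call a function *balanced* if it is a product of members of $\widehat{\mathcal C}$ applied to literals, in which each variable occurs as often negated as unnegated. The chains reduce #CSP over any finite set of balanced functions to Holant over a finite subset of $\mathcal C$. By Theorem A, either all balanced functions lie in $\mathscr P$ or all lie in $\mathscr A$. Note that $|f|^2=f(x)f(\bar x)$ is balanced for every $f\in\widehat{\mathcal C}$.

*Case 1: all balanced functions lie in $\mathscr P$.* Let $0\ne f\in\widehat{\mathcal C}$. Its support is that of $|f|^2\in\mathscr P$ and is closed under complement. So the support is defined by equalities and disequalities, and on it every variable is a literal of one of the free variables $y_1,\dots,y_r$. Let $g(y)\neq0$ be the corresponding value of $f$. By (1), the function
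$$
g(y)\,g(z)^{r-1}\prod_{j=1}^r\overline{g(z_1,\dots,z_{j-1},y_j,z_{j+1},\dots,z_r)}
$$
is balanced, so it lies in $\mathscr P$. Setting $z=0$ and dividing by nowhere-zero unary functions shows that $g\in\mathscr P$. Hence $f\in\mathscr P$. Thus $\mathcal F$ is $\mathscr P$-transformable by $K^{-1}$, a contradiction.

*Case 2: all balanced functions lie in $\mathscr A$.* Each nonzero $f\in\widehat{\mathcal C}$ has affine support and constant modulus on it, because $|f|^2\in\mathscr A$. By scaling, we need only consider those $f$ for which this modulus is $1$. Define
$$
q(x)=\sum_j(-1)^{x_j},\qquad d(c)=\sum_{u\in\mathbb F_2^3}(-1)^{|u|}q(c(u)).
$$
Complementing a point of the support inverts $f$ and negates $q$.

We claim that $d(c)=0$ implies $\psi(f,c)=1$. For $u,y\in\mathbb F_2^3$, let $c_u(y)$ be the point $c(u_1y_1,u_2y_2,u_3y_3)$, complemented if $|u|$ is odd. If $y_j=0$, then flipping $u_j$ complements $c_u(y)$. Therefore
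$$
F(y):=\prod_uf(c_u(y))=\psi(f,c)^{y_1y_2y_3},\qquad
\sum_uq(c_u(y))=d(c)\,y_1y_2y_3=0 .
$$
The coordinates of the points $c_u(y)$ form a list of affine forms $\ell(y)$. The second identity says that $\sum_\ell(-1)^{\ell(y)}=0$ for all $y$. Characters are linearly independent, so each linear form $\chi$, including $0$, occurs in the list as often as $\chi+1$.

Replace each $\chi$ by a new variable $z_\chi$, and $\chi+1$ by its negation. This turns the product defining $F$ into a balanced function, which is affine. Substituting back shows that $F\in\mathscr A$. Lemma 5, applied to $F$ and the identity cube, proves the claim.

As $f$ and $c$ vary, the pairs $(d(c),\psi(f,c))$ form a subgroup of $\mathbb Z\times\mathbb C^\times$: tensor products give the group operation, and complementing $c$ gives inverses. By the claim, this subgroup projects injectively into $\mathbb Z$. It is therefore cyclic, and a single $\zeta\neq0$ satisfies $\psi(f,c)=\zeta^{d(c)}$ for all $f$ and $c$.

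Let $D=\operatorname{diag}(\zeta^{-1},\zeta)$. Then $(Df)(x)=\zeta^{-q(x)}f(x)$, so $Df\in\mathscr A$ by Lemma 5. Also $D^{-1}XD^{-1}=X\in\mathscr A$. Thus $\mathcal F$ is $\mathscr A$-transformable by $DK^{-1}$, a contradiction. ∎

## 4. Marginals

From now on signatures are real. A nonzero signature is *irreducible* if it is not a tensor product of two signatures.

Let $f\in\mathcal C$ have norm $1$, and let $S$ be a nonempty set of its variables. Write $f$ as a matrix $M$ whose rows are indexed by the assignments to $S$. The *marginal* of $f$ on $S$ is $\rho_S=MM^{\mathsf T}$. It lies in $\mathcal C$, is positive semidefinite, and has trace $1$. An operator $A$ on the variables in $S$ satisfies $\langle f,Af\rangle=\operatorname{tr}(A\rho_S)$. For a proper subset $S$, the marginal has rank one exactly when $f$ factors across $S$.

The two conclusions of the next lemma are the first and second order orthogonality of [5] and [1]. In [1] the second is derived from the eight-vertex dichotomy.

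**Lemma 7.** *Let $f\in\mathcal C$ be irreducible, of norm $1$ and arity $n$. If $n\ge2$, then every $\rho_i$ equals $I/2$. If $n\ge3$, then every $\rho_{ij}$ equals $(I\otimes I)/4$.*

*Proof.* If $n\geq2$, then $\rho_i$ is positive definite. If its eigenvalues differed, Lemma 4 with $L=\pm\log\rho_i$ would give both of its eigenprojections. Their factors are orthogonal unary signatures, contrary to Corollary 3.

Now let $n\ge3$, and write
$$
4\rho_{ij}=\sum_{P,P'\in\mathcal B}B_{PP'}\,P\otimes P'.
$$
Such a signature can also be read *sideways*, with the two variables of $P$ as row index and those of $P'$ as column index. Read this way, it is the matrix $2B$ in the orthonormal basis $\mathcal B/\sqrt2$.

Since $\rho_i=\rho_j=I/2$, the only nonzero entry of $B$ in row or column $I$ is $B_{II}=1$. Since $\rho_{ij}$ is symmetric, the only possible nonzero entry in row or column $J$ is $B_{JJ}$.

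Multiplying two copies sideways gives a member of $\mathcal C$ with coefficient matrix $BB^{\mathsf T}$. Conjugation by a rotation fixes $I$ and $J$, and rotates the plane of $X$ and $Z$ through twice the angle. So we may rotate to make $BB^{\mathsf T}$ diagonal. Then $\mathcal C$ contains
$$
A(\alpha,\beta,\gamma)=I\otimes I+\alpha\,X\otimes X+\beta\,J\otimes J+\gamma\,Z\otimes Z,
$$
where $\alpha,\beta,\gamma\ge0$ and $1+\alpha+\beta+\gamma=\operatorname{tr}BB^{\mathsf T}=4\operatorname{tr}\rho_{ij}^2<4$. We must show that $\alpha=\beta=\gamma=0$. Suppose not.

The matrices $P\otimes P$ are symmetric and form a Klein four-group. Replace $A$ by its square, rescaled. The new parameters are
$$
\frac{2\,(\alpha+\beta\gamma,\ \beta+\alpha\gamma,\ \gamma+\alpha\beta)}{1+\alpha^2+\beta^2+\gamma^2}.
$$
The denominator exceeds the first numerator by $(1-\alpha)^2+(\beta-\gamma)^2$, and similarly for the others. So the new parameters, which we again call $\alpha,\beta,\gamma$, lie in $[0,1]$. At most one equals $1$, since the old ones were not all $1$. Either exactly one is positive or all three are.

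In each of the following cases, Lemma 4 gives $\frac12(I\otimes I+P\otimes P)\in\mathcal C$ for some $P\ne I$, contradicting Lemma 6.

- *Exactly one parameter is positive.* Take the top eigenprojection of $A$.
- *One parameter equals $1$.* Take the top eigenprojection of $A$ read sideways.
- *All parameters lie in $(0,1)$.* Sideways powers give $A_s^+=A(\alpha^s,\beta^s,\gamma^s)\in\mathcal C$. Transposing the second tensor factor gives $A_s^-=A(\alpha^s,-\beta^s,\gamma^s)\in\mathcal C$. These matrices commute and tend to the identity, so they are positive definite for large $s$. By the mean value theorem on each joint eigenspace,
$$
\frac{\log A_s^+-\log A_s^-}{2\beta^s}\longrightarrow J\otimes J .
$$
The real span of these logarithms is finite-dimensional, hence closed. So $L=J\otimes J$ is a linear combination of finitely many of them. Take its top eigenprojection. ∎

## 5. Obtaining the Pauli matrices

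Let $G$ be the group of orthogonal $2\times2$ matrices in $\mathcal C$. It is a real version of the binary group studied in [12]. By Lemma 7, every irreducible binary member of $\mathcal C$ is a multiple of an element of $G$. We write $b_{ij}$ for $b(x_i,x_j)$, and count a signature as a factor of its nonzero multiples.

**Proposition 8.**

(a) *Let $g\in\mathcal C$ have norm $1$, and let $i\neq j$ be variables of $g$. Either $g$ has a factor $b_{ij}$ with $b\in G$, or its marginal on $i,j$ is $(I\otimes I)/4$.*

(b) *After a rotation, $G=\{\pm I,\pm X,\pm J,\pm Z\}$.*

The proof occupies this section. Since $\mathcal F\not\subseteq\mathscr T$, Corollary 3 shows that $\mathcal C$ has an irreducible member of arity at least $3$. Fix one, $f$, of norm $1$ and least arity $n\geq3$. Every member of $\mathcal C$ of smaller arity lies in $\mathscr T$.

For a nonzero binary signature $b$, let $\Pi^b_{ij}$ be the orthogonal projection onto the signatures of the form $b_{ij}\otimes h$. Put $\cos(a,b)=\langle a,b\rangle/(\|a\|\|b\|)$. Lemma 7 gives
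$$
\langle\Pi^a_{ij}f,\Pi^b_{ij}f\rangle=\tfrac14\cos^2(a,b),\qquad\text{and in particular}\qquad\|\Pi^b_{ij}f\|^2=\tfrac14.\tag{2}
$$

### 5.1 Unary signatures and small arity

Suppose that $u\in\mathcal C$ is unary of norm $1$. Attaching it to variable $1$ of $f$ gives $g\in\mathscr T$ with $\|g\|^2=\frac12$. As $g$ has arity at least $2$, it has a binary factor $b_{jk}$, possibly reducible. The vector $v=u\otimes g$ lies in the range of $\Pi^b_{jk}$, and $\langle f,v\rangle=\|v\|^2=\frac12$. So $\|\Pi^b_{jk}f\|^2\ge\frac12$, contradicting (2).

Hence $\mathcal C$ has no nonzero unary member. Part (a) follows by applying Lemma 7 to the irreducible factors containing $i$ and $j$. If these factors are different, the marginal is $\rho_i\otimes\rho_j$.

Joining two variables of $f$ gives a nonzero product of binary signatures, so $n$ is even.

That $n\ne4$ is a theorem of Higuchi and Sudbery [16]. Here is the short proof by the shadow inequality [17]. Let $\tau_i$ swap the $i$th variables of the two copies in $f\otimes f$. The operators $1-\tau_i$ commute and are positive semidefinite. Complementary marginals have the same nonzero eigenvalues, so $n=4$ would give
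$$
0\le\Big\langle f\otimes f,\prod_i(1-\tau_i)(f\otimes f)\Big\rangle=\sum_{S\subseteq[4]}(-1)^{|S|}\operatorname{tr}\rho_S^2=1-\tfrac42+\tfrac64-\tfrac42+1<0,
$$
where $\rho_\emptyset=1$. Thus $n\ge6$.

### 5.2 Blocks

A *block* is a vector $2\Pi^b_{ij}f$ with $b\in G$. It has norm $1$, and it is the product of $b_{ij}$ and a member of $\mathcal C$ of arity $n-2$. By minimality, it is a product of factors $c_{kl}/\sqrt2$ over the edges $kl$ of a perfect matching of the variables. The *label* $c\in G$ of each edge is defined up to sign, and is transposed when the edge is reversed.

We may permute the variables of $f$, or apply elements of $G$ to individual variables. This gives another valid choice of $f$ and carries blocks to blocks. We call it *adjusting* $f$.

**Reciprocity.** *For nonzero binary signatures $b$ and $c$, if $\Pi^b_{ij}f$ has the factor $c_{kl}$, then $\Pi^c_{kl}f=\Pi^b_{ij}f$.*

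Indeed, $v=\Pi^b_{ij}f$ satisfies $\langle\Pi^c_{kl}f,v\rangle=\langle f,v\rangle=\frac14$, and both $v$ and $\Pi^c_{kl}f$ have squared norm $\frac14$. In particular, a block is determined by any one of its labelled edges.

The matchings of two blocks $p,p'$ form alternating cycles, where a common edge counts as a cycle of length $2$. Let $\pi_C$ be the product of the labels around a cycle $C$. Summing over the variables gives
$$
|\langle p,p'\rangle|=\prod_C\frac{|\operatorname{tr}\pi_C|}{2^{|C|/2}}.\tag{3}
$$
A cycle of length $2k$ contributes at most $2^{1-k}$, with equality exactly when $\pi_C=\pm I$. A common edge with labels $a,b$ contributes $|\cos(a,b)|$. By reciprocity and (2), **every common edge contributes exactly $\sqrt{\langle p,p'\rangle}$.**

A first consequence is
$$
a,b\in G,\ a\ne\pm b\quad\Longrightarrow\quad|\cos(a,b)|\le\tfrac12 .\tag{4}
$$
To see this, suppose that $t=|\cos(a,b)|\in(0,1)$. The blocks $2\Pi^a_{12}f$ and $2\Pi^b_{12}f$ have inner product $t^2$. Equal matchings would give $t^2=t^{n/2}$, which is false for $n\ge6$. So there is a cycle of length at least $4$, and $t^2\le t/2$.

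**Lemma 9.** *Two blocks with different matchings have inner product $\frac14$. Their cycle lengths are $(6)$, $(4,2)$ or $(4,4)$, and $\pi_C=\pm I$ for every cycle of length at least $4$.*

*Proof.* Adjust $f$ so that the blocks are $p=2\Pi^I_{13}f$ and $p'=2\Pi^I_{23}f$. With $x=(x_4,\dots,x_n)$, put
$$
\begin{aligned}
g(x_0,x)&=f(0,x_0,0,x)+f(1,x_0,1,x),\\
g'(x_0,x)&=f(x_0,0,0,x)+f(x_0,1,1,x),\\
h(x_0,x)&=f(0,1,x_0,x)-f(1,0,x_0,x).
\end{aligned}
$$
Then $p=I_{13}\,g(x_2,x)$, $p'=I_{23}\,g'(x_1,x)$, and $2\Pi^J_{12}f=-J_{12}\,h(x_3,x)$. So $g$, $g'$ and $h$ all have squared norm $\frac12$. Directly, $(g-g')(0,x)=-h(1,x)$ and $(g-g')(1,x)=h(0,x)$. That is,
$$
g-g'\ \text{ is obtained from $h$ by applying $J$ to $x_0$.}\tag{5}
$$
Hence $\|g-g'\|^2=\frac12$, and $\langle p,p'\rangle=\langle g,g'\rangle=\frac14$.

In (3), a cycle of length $2$ now contributes exactly $\frac12$. Cycles of length $4$, $6$ and at least $8$ contribute at most $\frac12$, $\frac14$ and $\frac18$ respectively. The product is $\frac14$ and the lengths add up to $n\ge6$, which leaves only the stated possibilities. ∎

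The blocks $2\Pi^I_{13}f$ and $2\Pi^I_{23}f$ always have different matchings. So $n=6$ or $n=8$. In each case we show that $\mathcal B\subseteq G$ after a rotation.

### 5.3 Arity six

We first show that $J\in G$. Keep the notation of the last proof, and adjust variables $4,5,6$.

For cycle type $(6)$, we can arrange that $g=\kappa\,I_{04}I_{56}$ and $g'=\kappa\,I_{05}I_{46}$. The last label is forced by $\pi_C=\pm I$, and the scalars agree because $\|g\|=\|g'\|$ and $\langle g,g'\rangle>0$. Then $g-g'=\kappa\,J_{06}J_{45}$, so (5) gives $h=\kappa\,I_{06}J_{45}$.

For type $(4,2)$, we can arrange that $g=\kappa\,I_{04}I_{56}$ and $g'=\kappa\,I_{04}R_{56}$ with $R\in G$. Since $\langle g,g'\rangle=\frac12\|g\|^2$, we have $\operatorname{tr}R=1$. So $R$ is a rotation and $I-R=R^{\mathsf T}$. By (5), $h$ has the factor $(R^{\mathsf T})_{56}$.

In both cases $\Pi^J_{12}f$ has a factor in $G$. By reciprocity $2\Pi^J_{12}f$ is a block, so $J\in G$.

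Every rotation $R$ satisfies $\cos^2(R,I)+\cos^2(R,J)=1$. By (4), the only rotations in $G$ are therefore $\pm I$ and $\pm J$.

Suppose that $G$ contains no reflection. Then no common edge can contribute $\frac12$, so two blocks with different matchings form a single $6$-cycle. Since $\pi_C=\pm I$, their numbers of $J$-labels have the same parity.

Now $2\Pi^I_{12}f$ and $2\Pi^J_{12}f$ share an edge, so they have the same matching. By reciprocity their labels differ on all three edges, so their numbers of $J$-labels add up to $3$. But both numbers have the same parity as the number for $2\Pi^I_{13}f$. This is a contradiction.

So $G$ contains a reflection. Rotate so that this reflection is $Z$. This fixes $J$, and then $\mathcal B\subseteq G$.

### 5.4 Arity eight

Here any two blocks with different matchings form two $4$-cycles, each with $\pi_C=\pm I$. Write $\Pi_{ij}=\Pi^I_{ij}$ and $p_{ij}=2\Pi_{ij}f$.

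The cycle of $p_{13}$ and $p_{23}$ through $1,3,2$ has a fourth vertex, which we call $4$. Adjust variable $4$ so that the edge $24$ of $p_{13}$ has label $I$. Then the edge $14$ of $p_{23}$ also has label $I$. Comparing $p_{12}$ with $p_{13}$ shows that $p_{12}$ contains $34$ with label $I$. By reciprocity, whenever $\{i,j,k,l\}=\{1,2,3,4\}$,
$$
p_{ij}=u_{ij}\otimes v_{ij},\qquad u_{ij}=\tfrac12I_{ij}I_{kl},
$$
where $v_{ij}$ is a unit vector on variables $5,\dots,8$.

We determine the marginal $\rho=\rho_{1234}=MM^{\mathsf T}$. We have $\Pi_{ij}M=\frac12u_{ij}v_{ij}^{\mathsf T}$. Reciprocity for an edge of $v_{ij}$ gives $M\Pi'=\frac12u_{ij}v_{ij}^{\mathsf T}$ for a projection $\Pi'$ that fixes $v_{ij}$. Hence $Mv_{ij}=\frac12u_{ij}$, and
$$
4\,\Pi_{ij}\rho=u_{ij}u_{ij}^{\mathsf T}.\tag{6}
$$

Let $W$ be the three-dimensional span of the $u_{ij}$, and let $E$ be the orthogonal projection onto $W$. Since $\Pi_{ij}$ maps $W$ onto $\mathbb Ru_{ij}$, we also have $\Pi_{ij}E=u_{ij}u_{ij}^{\mathsf T}$. So the symmetric matrix $\sigma=4\rho-E$ has trace $1$ and range inside $H=\bigcap_{ij}\ker\Pi_{ij}$. It is positive semidefinite, because $H\perp W$.

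A signature of arity $4$ lies in $H$ exactly when flipping any two equal bits negates its value. It is then determined by its values at $0000$ and $1000$. Thus $H$ is the plane spanned by the real and imaginary parts of $(1,\mathrm i)^{\otimes4}$.

Next, view $\rho\in\mathcal C$ as a signature on $1,\dots,4,1',\dots,4'$. It has no factor $b_{11'}$ with $b\in G$, since otherwise $\Pi_{23}\rho$ would have even rank, contrary to (6). Joining $1$ to $1'$ gives $\rho_{234}$, so Proposition 8(a) yields $\|\rho_{234}\|^2=\frac12\|\rho\|^2$. An $8\times8$ matrix of trace $1$ has squared norm at least $\frac18$. Therefore
$$
3+\|\sigma\|^2=16\|\rho\|^2=32\|\rho_{234}\|^2\ge4 .
$$
As $\sigma$ is positive semidefinite with trace $1$, it follows that $\sigma=ww^{\mathsf T}$ for a unit vector $w\in H$.

A rotation through $\theta$ fixes $W$ pointwise and turns $H$ through $4\theta$. Rotate so that $w$ is a multiple of $\operatorname{Re}\,(1,\mathrm i)^{\otimes4}$. Then $4\rho=E+ww^{\mathsf T}$ is a projection of rank $4$ whose range is fixed pointwise by $X^{\otimes4}$ and $Z^{\otimes4}$. The projection onto all such fixed vectors is $\frac14\sum_{P\in\mathcal B}P^{\otimes4}$, and it also has rank $4$. Hence
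$$
\sum_{P\in\mathcal B}P^{\otimes4}=16\rho\in\mathcal C .
$$
Up to a scalar, this is the exceptional signature $f_8$ of [1]. As observed there, joining one copy of $P\in\mathcal B$ to its variables $1,1'$ gives a nonzero multiple of $P^{\otimes3}$. By Lemma 2, $\mathcal B\subseteq G$.

### 5.5 The group

In both cases $\mathcal B\subseteq G$. Any $a\in G$ lies in the plane of $I,J$ or in the plane of $X,Z$. So $\cos^2(a,P)\ge\frac12$ for some $P\in\mathcal B$, and (4) gives $a=\pm P$. This completes the proof of Proposition 8. ∎

## 6. Every signature is affine

**Lemma 10.** *Let $\Sigma$ be a finite set and let $\mu$ be a probability distribution on $\Sigma^m$. Suppose that, conditioned on any possible values of any set of coordinates (including the empty set), each other coordinate is either constant or uniform on $\Sigma$. Then $\mu$ is uniform on its support.*

*Proof.* Use induction on $m$, the case $m=1$ being clear. Conditioning on one coordinate preserves the hypothesis. So two points of the support that agree in some coordinate have equal probability.

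Suppose that some coordinate $j\neq1$ is uniform given some value $a$ of the first coordinate. Then every point of the support agrees in coordinate $j$ with a support point whose first coordinate is $a$. So all the probabilities are equal.

Otherwise the first coordinate determines the whole point, and it is itself constant or uniform. ∎

**Proof of Theorem 1.** Rotate as in Proposition 8. Let $g\in\mathcal C$ have norm $1$ and arity $m$. Expand $g(x)g(x')$ in the orthonormal basis
$$
\prod_{k=1}^m\frac{P_k(x_k,x_k')}{\sqrt2},\qquad(P_1,\dots,P_m)\in\mathcal B^m .
$$
The squared coefficients form a probability distribution, known as the Bell sampling distribution [14]:
$$
\mu(P_1,\dots,P_m)=2^{-m}\,\langle g,(P_1\otimes\dots\otimes P_m)\,g\rangle^2 .
$$

Conditioning on the values of some coordinates amounts to joining the corresponding pairs $(x_k,x'_k)$ to those Pauli matrices and normalizing. The result lies in $\mathcal C$, because $\mathcal B\subseteq\mathcal C$. The conditional distribution of another coordinate $j$ is the diagonal, in the basis $\mathcal B/\sqrt2$, of the marginal of this signature on $(x_j,x'_j)$. By Proposition 8, that coordinate is constant or uniform.

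By Lemma 10, $\mu$ is uniform on its support. Since $\mu(I,\dots,I)=2^{-m}$, exactly $2^m$ Pauli strings send $g$ to $\pm g$. This says that $g$ is a stabilizer state, and such states are affine [15]. We include the short argument.

Let $V$ be the set of $(a,b)\in\mathbb F_2^m\times\mathbb F_2^m$ such that
$$
g(x+a)=\pm(-1)^{b\cdot x}g(x)\quad\text{for all }x,\tag{7}
$$
with a sign independent of $x$. Then $V$ is a subspace of size $2^m$. Let $V_1$ be its projection to the first component, and let $V_0=\{b:(0,b)\in V\}$. The support of $g$ is invariant under translation by $V_1$ and lies in a coset of $V_0^\perp$. Since $|V_0^\perp|=2^m/|V_0|=|V_1|$, the support is a single coset of $V_1$.

The first direction $a$ of any cube $c$ of $g$ thus lies in $V_1$. By (7), $\psi(g,c)$ is the product of $\pm(-1)^{b\cdot x}$ over the four corners $x$ of a parallelogram. This product is $1$, so $g\in\mathscr A$ by Lemma 5.

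Thus $\mathcal F\subseteq\mathcal C\subseteq\mathscr A$. Since $I\in\mathscr A$, the set $\mathcal F$ satisfies (T), contradicting the assumption of §2. Hence every finite real set violating (T) is hard. Together with the algorithms quoted in §1.4, this proves the theorem. ∎

## References

1. S. Shao and J.-Y. Cai. A dichotomy for real Boolean Holant problems. FOCS 2020. arXiv:2005.07906.
2. J.-Y. Cai, P. Lu and M. Xia. The complexity of complex weighted Boolean #CSP. *J. Comput. Syst. Sci.* 80 (2014).
3. J.-Y. Cai, P. Lu and M. Xia. Dichotomy for real Holant$^c$ problems. SODA 2018. arXiv:1702.02693.
4. J.-Y. Cai, P. Lu and M. Xia. Dichotomy for Holant$^*$ problems of Boolean domain. SODA 2011.
5. J.-Y. Cai, Z. Fu and S. Shao. From Holant to quantum entanglement and back. ICALP 2020. arXiv:2004.05706.
6. J.-Y. Cai, Z. Fu and S. Shao. Beyond #CSP: a dichotomy for counting weighted Eulerian orientations with ARS. *Inf. Comput.* 275 (2020).
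7. J.-Y. Cai and Z. Fu. Complexity classification of the eight-vertex model. *Inf. Comput.* 293 (2023).
8. J. Lin and H. Wang. The complexity of Boolean Holant problems with nonnegative weights. *SIAM J. Comput.* 47 (2018).
9. J. Guan, S. Shao and Z. Tang. A dichotomy for Boolean complex Holant problems with conjugate-closed signature sets. arXiv:2609.13132 (2026).
10. C. Liu and B. Meng. A dichotomy for complex Boolean Holant with binary disequality. arXiv:2609.00219 (2026).
11. C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081 (2026).
12. M. Xia. The framework to unify all complexity dichotomy theorems for Boolean tensor networks. arXiv:2603.09417 (2026).
13. B. Young. The converse of the real orthogonal Holant theorem. arXiv:2409.06911 (2024).
14. A. Montanaro. Learning stabilizer states by Bell sampling. arXiv:1707.04012 (2017).
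15. J. Dehaene and B. De Moor. Clifford group, stabilizer states, and linear and quadratic operations over GF(2). *Phys. Rev. A* 68 (2003).
16. A. Higuchi and A. Sudbery. How entangled can two couples get? *Phys. Lett. A* 273 (2000).
17. E. M. Rains. Quantum shadow enumerators. *IEEE Trans. Inf. Theory* 45 (1999).
18. L. G. Valiant. Holographic algorithms. *SIAM J. Comput.* 37 (2008).
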